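# Discrete eigenvalues of polynomials in random matrices: optimal rate, sharp criterion, and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Hasebe and Sakuma proved that the eigenvalues of a polynomial $P(A,UBU^*)$ converge almost surely when $A$ has a compact limit, $U$ is Haar unitary and $P(0,y)=0$. We find the optimal rate, in operator norm, and a necessary and sufficient condition for their conclusion. We then remove the assumption $P(0,y)=0$ and determine the joint fluctuations at scale $n^{-1/2}$, for every compact limit and eigenvalues of any multiplicity. The fluctuation theorem also applies to outliers of polynomials in full-rank spiked matrices.

## 1. Introduction

Throughout, $n\ge2$, $\operatorname{tr}=n^{-1}\operatorname{Tr}$, $\|M\|_2^2=\operatorname{tr}M^*M$, and $\operatorname{Re}M=(M+M^*)/2$. The operator norm is $\|\cdot\|$. Inner products are conjugate-linear in the first variable. Polynomials are in self-adjoint noncommuting variables $x_1,\dots,x_k,y_1,\dots,y_\ell$. This loses no generality, since one can take real and imaginary parts.

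Let $A=(A_i)$ and $B=(B_j)$ be deterministic Hermitian $n\times n$ matrices and let $U$ be Haar unitary. Put
$$Y_j=UB_jU^*,\qquad X=P(A,Y),\qquad \varepsilon=\Big(\sum_i\operatorname{tr}A_i^2\Big)^{1/2}.$$
We call this the *invariant case*. For sequences we use the hypothesis of [CHS]:

**(H)** There are compact self-adjoint operators $a_i$ on a separable Hilbert space $H$ such that, for all real bounded continuous $f_i$ vanishing near $0$, the trace $\operatorname{Tr}$ of each nonempty word in the $f_i(A_{n,i})$ converges to that of the same word in the $f_i(a_i)$. Moreover, the $\operatorname{tr}$-moments of $B_n$ converge to those of a tuple $b$ generating a tracial $*$-probability space $(\mathcal B,\tau)$.

### 1.1 Previous results

Let $\lambda_i^+$ and $\lambda_i^-$ denote the positive and the negative eigenvalues, each list ordered by decreasing modulus and padded with zeros. Let $P$ be self-adjoint with $P(0,y)=0$. The main theorem of [CHS] says that, under (H), each $\lambda_i^\pm(X_n)$ converges almost surely to a deterministic limit in either of two cases:

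- the $B_n$ are bounded in norm;
- the $\operatorname{Tr}$-moments of $A_n$ converge to those of a trace class tuple.

No rate is given, and the case of mixed continuous and discrete spectrum is left open. The closest other results I know are the following.

- **The limit.** It was described in [AC] and, through a tensor model, in [CLS]. The moment statements were generalized in [CDG, FH], and [CDG] deduces the existence of outliers in additive models.
- **Locations.** Belinschi, Bercovici and Capitaine [BBC] locate the outliers of polynomials in two matrices with finitely many spikes. Ding and Ji [DJ] obtain optimal rates for the spiked multiplicative model. Parraud [Pa] confines the spectrum, as a set, to an $n^{-1/2+o(1)}$-neighbourhood of the spectrum of an $n$-dependent free model.
- **Fluctuations.** Finite-rank additive perturbations are treated in [BGM], and polynomials in a Wigner matrix and a spiked diagonal matrix in [Ca]. Collins, Fujie, Hasebe, Leid and Sakuma [CFHLS] treat polynomials in a Haar unitary and matrices of fixed finite rank when the limiting eigenvalues are simple, and give examples with multiple eigenvalues. Sakuma and Valeau [SV] add a sampling step, again with fixed ranks and distinct spikes.

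### 1.2 The optimal rate and the sharp criterion

We use an operator form of the tensor model of [CLS], which is a monotone product representation. On $H\otimes L^2(\mathcal B,\tau)$ put
$$\hat a_i(v\otimes c)=a_iv\otimes\tau(c)1,\qquad \hat b_j(v\otimes c)=v\otimes b_jc .$$
A word is *mixed* if it contains a letter $x_i$. Write it as $w=u_0x_{i_1}u_1\cdots x_{i_q}u_q$, where the $u_j$ are possibly empty words in $y$. Then
$$w(\hat a,\hat b)=\Big(\prod_{0<j<q}\tau(u_j(b))\Big)\,a_{i_1}\cdots a_{i_q}\otimes|u_0(b)\rangle\langle u_q(b)^*|.\tag{1}$$
This operator is compact even if $b$ is unbounded. Define $\hat A,\hat B$ on $\mathbb C^n\otimes L^2(M_n,\operatorname{tr})$ in the same way, and put
$$T=P(\hat A,\hat B),\qquad T_\infty=P(\hat a,\hat b).$$

For finite tuples of operators on separable Hilbert spaces, define the pseudometric
$$\mathsf d(S,S')=\inf_{J\text{ unitary}}\max_j\|S_j\oplus0-J(S'_j\oplus0)J^*\|,$$
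where $0$ acts on $\ell^2$. For single compact self-adjoint operators, Weyl's inequality gives $\sup_{i,\pm}|\lambda_i^\pm(S)-\lambda_i^\pm(S')|\le\mathsf d(S,S')$.

Let $\Delta_d$ be the $\mathsf d$-distance between $(w(A,Y))_w$ and $(w(\hat A,\hat B))_w$, where $w$ ranges over the mixed words of length at most $d$.

**Theorem A (optimal rate).** *Suppose all $A_i,B_j$ are contractions. With $C,c>0$ depending only on $k,\ell,d$,*
$$\mathbb E\Delta_d^2\le C\varepsilon^2,\qquad \mathbb P(\Delta_d>C\varepsilon+t)\le Ce^{-cnt^2}\quad(t>0).$$
*Conversely, for $d\ge3$,*
$$\mathbb E\Delta_d^2\ge\frac{\varepsilon^2}{6k}\,\max_i\|A_i\|^2\,\max_j\|B_j-\operatorname{tr}B_j\|_2^2 .$$

So for self-adjoint $P$ with $P(0,y)=0$, all eigenvalues of $X$ are simultaneously within $O(\varepsilon)$ of those of $T$, in mean square. No rank or gap assumption is needed. In the trace class case of [CHS] the rate is $n^{-1/2}$.

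**Theorem B (sharp criterion).** *Assume (H), and let $\beta_n=1+\max_j\|B_{n,j}\|$. The following are equivalent.*

1. *$\varepsilon_n\beta_n^q\to0$ for every $q\ge1$.*
2. *For every $P$ with $P(0,y)=0$, self-adjoint or not, $\mathsf d(X_n,T_\infty)\to0$ almost surely.*
3. *For every self-adjoint $P$ with $P(0,y)=0$, each $\lambda_i^\pm(X_n)$ converges almost surely.*
4. *For every such self-adjoint $P$, $\|X_n\|$ is bounded in probability.*

Under (H) we have $\varepsilon_n\to0$ and $\beta_n=n^{o(1)}$ (Section 4). Condition 1 therefore holds if the $B_n$ are bounded, or if $\sup_{n,i}\operatorname{Tr}|A_{n,i}|^p<\infty$ for some $p<\infty$. This contains both cases of [CHS]. The condition fails for $A_n=\operatorname{diag}(1/\log(j+1))_{j\le n}$ and $B_n=\operatorname{diag}(\log n,0,\dots,0)$, which satisfy (H).

### 1.3 Arbitrary polynomials and fluctuations

The next two theorems need neither $P(0,y)=0$ nor unitary invariance.

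**General setting.** Let $\mu$ be Haar measure on $\mathbb G=U(n)^r$. Let the $A_i$ be deterministic Hermitian contractions. Let the $Y_j$ be contractions given by fixed self-adjoint $*$-polynomials in $(U_1,\dots,U_r)\in\mathbb G$ and in arbitrary deterministic contractions. For any self-adjoint $P$, put $X=P(A,Y)$ and $X_0=P(0,Y)$.

Choose a closed set $\mathcal S\subset\mathbb R$, the bulk, such that $\Omega=\{\sigma(X_0)\subset\mathcal S\}$ has $\mu(\Omega)\ge1-n^{-2}$. Let $\mathbb P$ and $\mathbb E$ refer to $\mu$ conditioned on $\Omega$, and write $Z^\circ=Z-\mathbb EZ$. On $\mathcal H=L^2(\Omega,\mathbb P;\mathbb C^n)$ define the deterministic operators
$$\hat A_i\xi=A_i\,\mathbb E\xi,\qquad \hat Y_j\xi=Y_j\xi,\qquad T=P(\hat A,\hat Y),\qquad T_0=P(0,\hat Y).$$
Then $\sigma(T_0)\subset\mathcal S$ and $T-T_0$ has finite rank.

In the invariant case we take $\mathcal S=\sigma(P(0,B))$, so $\mathbb P=\mu$. The map $v\otimes M\mapsto UMU^*v$ is then an isometry into $\mathcal H$ that intertwines the two models. On the orthogonal complement of its range, $\hat A=0$ and $T=T_0$. The two definitions of $T$ thus have the same eigenvalues and eigenvectors outside $\mathcal S$.

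Call $\Sigma\subset\sigma(T)$ *$\delta$-isolated* if its distance from $\mathcal S\cup(\sigma(T)\setminus\Sigma)$ is at least $3\delta$. Constants below depend only on the polynomials involved and on the parameters $d,\delta,m$ where these occur.

**Theorem C (mixed spectrum).** *For each $\delta>0$ there are $C,c>0$ such that, if $\varepsilon\le c$, the following hold with probability at least $1-Ce^{-cn}$.*

1. *$\mathsf d\big(f(X)-f(X_0),\,f(T)-f(T_0)\big)\le\delta/2$ for every $1$-Lipschitz $f:\mathbb R\to\mathbb R$.*
2. *Every eigenvalue of $X$ is within $\delta$ of $\mathcal S\cup\sigma(T)$.*
3. *If $\Sigma$ is $\delta$-isolated, the number of eigenvalues of $X$ within $\delta$ of $\Sigma$ equals the total multiplicity of $\Sigma$ in $T$.*

Now let $\Sigma$ be $\delta$-isolated, of total multiplicity $m\ge1$. Choose orthonormal eigenvectors $\psi_1,\dots,\psi_m$ of $T$ with eigenvalues $\lambda_1,\dots,\lambda_m\in\Sigma$, and let $\Lambda=\operatorname{diag}(\lambda_p)$.

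Let $\nu$ run over all occurrences of an $x$-letter in the monomials of $P$. Write the monomial, with its coefficient, as $P'_\nu x_{i_\nu}P''_\nu$ around that occurrence. Put
$$\xi_{\nu p}=P'_\nu(\hat A,\hat Y)^*\psi_p,\qquad \zeta_{\nu q}=P''_\nu(\hat A,\hat Y)\psi_q .\tag{2}$$
These are random vectors in $\mathbb C^n$. Using the inner product of $\mathbb C^n$, define the $m\times m$ matrices
$$L=\operatorname{Re}\Big[\sum_\nu\langle A_{i_\nu}\mathbb E\xi_{\nu p},\zeta_{\nu q}^\circ\rangle\Big]_{p,q},\qquad N=\operatorname{Re}\Big[\sum_\nu\mathbb E\langle\xi_{\nu p}^\circ,A_{i_\nu}\zeta_{\nu q}^\circ\rangle\Big]_{p,q}.$$

**Theorem D (fluctuations).** *If $\varepsilon\le c$, there are a deterministic Hermitian matrix $D$ and a random Hermitian matrix $R$ with*
$$\|D-\Lambda-N\|\le C\varepsilon^2,\qquad \|N\|\le C\varepsilon,\qquad \mathbb E\|R\|\le C\varepsilon/\sqrt n,$$
*such that, with probability at least $1-Ce^{-cn}$, the eigenvalues of $X$ within $\delta$ of $\Sigma$ are exactly those of $D+L+R$.*

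*The matrix $\sqrt nL$ is centred and has bounded covariance. The Lévy–Prokhorov distance between its law and the Gaussian law with the same covariance tends to $0$ as $n\to\infty$, uniformly in the data.*

*In the invariant case,*
$$N=\operatorname{Re}\Big[\sum_\nu\operatorname{tr}(A_{i_\nu})\,\mathbb E\langle\xi_{\nu p}^\circ,\zeta_{\nu q}^\circ\rangle\Big]_{p,q}+O(n^{-2}).\tag{3}$$

### 1.4 Limit theorems

Let $(c_j)$ be an orthonormal basis of $L^2(\mathcal B,\tau)\ominus\mathbb C1$ consisting of self-adjoint elements. Let $G^{(j)}$ be independent GUE matrices indexed by an orthonormal basis of $H$, with entries of variance one. Define a Gaussian field, linear in its second argument, by
$$\gamma(h,v\otimes c)=\sum_j\tau(c_jc)\langle h,G^{(j)}v\rangle .$$

**Corollary E.** *Assume (H) with the $B_n$ bounded in norm, and let $P$ be any self-adjoint polynomial. Let $O\subset\mathbb R$ be open, and suppose each compact subset of $O$ eventually misses $\sigma(P(0,B_n))$. (If $P(0,y)=0$, take $O=\mathbb R\setminus\{0\}$.)*

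1. *The spectrum of $T_\infty$ in $O$ is discrete. Almost surely the eigenvalues of $X_n$ converge to it, with multiplicities, locally in $O$.*
2. *Let $\Sigma\subset O$ be a finite set of eigenvalues of $T_\infty$. Define $\Lambda,\xi_{\nu p},\zeta_{\nu q}$ as in (2), using $\hat a,\hat b$. With probability tending to one, the eigenvalues of $X_n$ converging to $\Sigma$ are those of a Hermitian matrix $D_n+n^{-1/2}G_n$, where $D_n\to\Lambda$ is deterministic and*
$$G_n\ \Longrightarrow\ G=\operatorname{Re}\Big[\sum_\nu\gamma\big(a_{i_\nu}(1\otimes\tau)\xi_{\nu p},\,\zeta_{\nu q}\big)\Big]_{p,q}.$$
3. *The eigenvalues of $D_n$ are within $C(\max_i|\operatorname{tr}A_{n,i}|+\varepsilon_n^2)$ of the corresponding eigenvalues of $T_n$.*

Part 2 assumes no decay rate for the eigenvalues of $a$. Section 6 shows that, for compressions of a fixed tuple, the Hilbert–Schmidt class is the threshold for centring at the eigenvalues of $T_n$.

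**Corollary F.** *In the general setting, suppose $\varepsilon_n\to0$. Suppose that, with $\mu$-probability tending to one, a fixed neighbourhood of $\lambda$ contains no eigenvalue of $X_0$ and exactly $m\ge1$ eigenvalues of $X$, and that these converge to $\lambda$ in probability. Then Theorem D applies to these eigenvalues for large $n$, with a suitable $\mathcal S$ and a fixed $\delta$.*

This gives the fluctuations of the outliers of $P(A'+A'',UBU^*)$ located in [BBC], with any multiplicity. Here $A'$ and $B$ are deterministic full-rank bulks and $A''$ carries the spikes. After rescaling, take $A=A''$ and $Y=(A',UBU^*)$. The matrix $X_0$ has no outliers by [CM].

The Gaussian matrices above may be degenerate. I do not identify the next order in that case; [CFHLS] does so for finite ranks and simple eigenvalues.

## 2. Probabilistic tools

Give $\mathbb G$ the Riemannian metric of the unnormalized Hilbert–Schmidt norm. For a Hermitian $r$-tuple $K$, let $\partial_KF(U)=\frac d{dt}F(e^{itK}U)|_{t=0}$. A smooth scalar-, vector- or matrix-valued function $F$ on $\mathbb G$ is *regular* if
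$$\|F\|,\ \|\partial_KF\|,\ \|\partial_K\partial_{K'}F\|\le C\qquad\text{whenever }\|K\|_{HS},\|K'\|_{HS}\le1 .$$
Sums and products of regular functions are regular. In particular $Y_j$, $X$ and $X_0$ are regular.

Duhamel's formula bounds the first two derivatives of $e^{itX}$ by $C(1+t^2)$. By Fourier inversion, $g(X)$ and $g(X_0)$ are therefore regular for $g\in C_c^\infty(\mathbb R)$. The constants depend on the support and on finitely many derivatives of $g$.

**Lemma 1.**

1. *If $F$ is scalar, $|F|\le C$, and $F$ is $C$-Lipschitz, then $\mathbb P(|F^\circ|>t)\le Ce^{-cnt^2}$.*
2. *If $F$ is scalar and regular, then $\operatorname{Var}F\le\frac Cn\mathbb E|\nabla F|^2+Cn^{-3}\le C/n$.*
3. *If $F$ is regular with values in a space of fixed dimension, the law of $\sqrt nF^\circ$ is at Lévy–Prokhorov distance $o(1)$ from the Gaussian law with the same covariance. This is uniform in $F$ for given regularity constants.*

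*Proof.* The measure $\mu$ satisfies a logarithmic Sobolev inequality with constant $O(1/n)$ [MM]. Hence it satisfies Gaussian concentration and the Poincaré inequality $\operatorname{Var}_\mu F\le\frac Cn\mathbb E_\mu|\nabla F|^2$. We have $\mathbb P\le2\mu$, and conditioning changes the mean of a bounded function by $O(n^{-2})$. Parts 1 and 2 follow.

For part 3 we adapt Chatterjee's second-order Poincaré argument [Ch]; for entries of invariant matrices see also [BCR]. First take $F$ real and work under $\mu$.

Let $\partial_a$ be the derivatives along an orthonormal basis of Hermitian tuples. Put $\mathcal L=n^{-1}\sum_a\partial_a^2$ and $\mathsf P_t=e^{t\mathcal L}$. The metric is bi-invariant, so the Markov semigroup $\mathsf P_t$ commutes with every $\partial_K$. Each $\partial_aF$ has mean zero. The Poincaré inequality thus gives $\mathbb E_\mu|\nabla\mathsf P_tF|^2\le Ce^{-ct}$.

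Put $W=\sqrt n(F-\mathbb E_\mu F)=-\sqrt n\int_0^\infty\mathcal L\mathsf P_tF\,dt$. Integration by parts gives, for smooth $\phi$,
$$\mathbb E_\mu[W\phi(W)]=\mathbb E_\mu[\Theta\,\phi'(W)],\qquad \Theta=\int_0^\infty\langle\nabla F,\nabla\mathsf P_tF\rangle\,dt .$$
In particular $\mathbb E_\mu\Theta=\sigma^2:=\operatorname{Var}_\mu W$. By regularity and Cauchy–Schwarz,
$$|\partial_K\langle\nabla F,\nabla\mathsf P_tF\rangle|=\Big|\sum_a\big(\partial_K\partial_aF\cdot\mathsf P_t\partial_aF+\partial_aF\cdot\mathsf P_t\partial_K\partial_aF\big)\Big|\le C\|K\|_{HS}.$$
The integrand of $\Theta$ therefore has standard deviation at most $C\min(n^{-1/2},e^{-ct})$. So $\Theta$ has standard deviation $O(n^{-1/2}\log n)$.

The characteristic function $\varphi$ of $W$ then satisfies $\varphi'(s)=-\sigma^2s\varphi(s)+O(|s|n^{-1/2}\log n)$. Hence $\varphi(s)-e^{-\sigma^2s^2/2}\to0$.

Passing from $\mu$ to $\mathbb P$ changes the law of $W$ by $O(n^{-2})$ in total variation. Since $|W|\le C\sqrt n$, it changes the first two moments by $O(1/n)$. The vector case follows from the Cramér–Wold theorem, applied along subsequences on which the covariances converge. ∎

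In the next lemma $U$ is a single Haar unitary. We write $Z=O_p(\theta)$ to mean $(\mathbb E\|Z\|^p)^{1/p}\le C\theta$.

**Lemma 2.** *Let $Q$ be a projection of rank $\rho\ge1$, and let $\theta=\sqrt{\rho/n}$.*

1. *If $\operatorname{tr}M=0$, then $QUMU^*Q=O_2(\theta\|M\|_2+\theta^2\|M\|)$.*
2. *For every $M$, $MU^*Q=O_4(\|M\|_2+\theta\|M\|)$.*
3. *If $\operatorname{tr}M=\operatorname{tr}M'=0$, then for every $Z$,*
$$\mathbb E[UMU^*Z\,UM'U^*]=\frac{\operatorname{tr}(MM')}{n^2-1}\big(n^2\operatorname{tr}(Z)I-Z\big).\tag{4}$$

*Proof.* For part 1 we may take $M$ Hermitian. Let $g$ be a standard complex Gaussian vector and $v=g/\|g\|$. Since $v$ and $\|g\|$ are independent, Jensen's inequality gives, for $|t|\|M\|\le1/2$,
$$\mathbb Ee^{tn\langle v,Mv\rangle}\le\mathbb Ee^{t\langle g,Mg\rangle}=\det(1-tM)^{-1}\le e^{t^2n\|M\|_2^2}.$$
So $|\langle v,Mv\rangle|\le2\|M\|_2\sqrt{s/n}+4\|M\|s/n$ with probability at least $1-2e^{-s}$. The unit sphere of $\operatorname{ran}Q$ has a $1/4$-net with at most $9^{2\rho}$ points. The norm of a Hermitian form is at most twice its maximal modulus on this net. A union bound and integration in $s$ prove part 1.

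For part 2, apply part 1 to $M^*M-\|M\|_2^2I$ and use $\|M^*M\|_2\le\|M\|\|M\|_2$.

For part 3, invariance shows that $\mathbb E[UMU^*\otimes UM'U^*]=\alpha I+\beta\,\mathrm{Flip}$. Taking traces against $I$ and $\mathrm{Flip}$ gives $\alpha=-\beta/n$ and $\beta=n\operatorname{tr}(MM')/(n^2-1)$. The left side of (4) equals $\alpha Z+\beta\operatorname{Tr}(Z)I$. ∎

## 3. Proof of Theorem A

In the general setting, define $\Delta_d$ using $w(\hat A,\hat Y)$. In the invariant case this agrees with the earlier definition.

**Proposition 3.** *In the general setting $\mathbb E\Delta_d^2\le C\varepsilon$. In the invariant case $\mathbb E\Delta_d^2\le C\varepsilon^2$.*

*Proof.* **Step 1: dyadic blocks.** Let $\Gamma=(\sum_iA_i^2)^{1/2}$, with eigenvalues $s_1\ge\dots\ge s_n$ and orthonormal eigenvectors $e_j$. For $1\le2^l\le n$, let $Q_l$ project onto the span of the $e_j$ with $2^l\le j<2^{l+1}$. Let $Q_{<l}$ and $Q_{\le l}$ be the partial sums, and put $\theta_l=\sqrt{2^l/n}$.

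By monotonicity, $\sum_ls_{2^l}^2\theta_l^2\le2\varepsilon^2$. For any operator $Z$ defined on $\mathbb C^n$, we have $Z\Gamma^2Z^*\le\sum_ls_{2^l}^2ZQ_lZ^*$. Therefore
$$ZQ_l=O_2(\theta_l)\ \text{ for all }l\quad\Longrightarrow\quad Z\Gamma=O_2(\varepsilon).\tag{5}$$
Also $\|ZA_i\|\le\|Z\Gamma\|$, because $A_i^2\le\Gamma^2$.

Let $u$ be a word in $y$ of length at most $2d$, and let $\Xi=u(Y)^\circ$. Apply Lemma 1(1) to $\langle v,u(Y)v'\rangle$, with $v,v'$ in a $1/4$-net of the unit sphere of $\operatorname{ran}Q_{\le l}$. A union bound gives $Q_{\le l}\Xi Q_{\le l}=O_2(\theta_l)$. Now
$$\Xi=\sum_lQ_{\le l}\Xi Q_l+\Big(\sum_lQ_{<l}\Xi^*Q_l\Big)^*,$$
and (5) applies to both sums. Hence
$$\Gamma\,u(Y)^\circ\,\Gamma=O_2(\varepsilon).\tag{6}$$

**Step 2: reduction to the outer factors.** Let $\iota_u:\mathbb C^n\to\mathcal H$ be the deterministic contraction sending $v$ to the random vector $u(Y)v$. For $w=u_0x_{i_1}\cdots x_{i_q}u_q$ put
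$$M_w=A_{i_1}\,\mathbb E[u_1(Y)]\,A_{i_2}\cdots\mathbb E[u_{q-1}(Y)]\,A_{i_q}.$$
Then $w(\hat A,\hat Y)=\iota_{u_0}M_w\iota_{u_q^*}^*$. Replacing the inner factors one at a time and using (6),
$$w(A,Y)=u_0(Y)M_wu_q(Y)+O_2(\varepsilon).$$
The product $M_w$ begins and ends with one of the $A_i$. Consequently, for every unitary $J:\mathcal H\oplus\ell^2\to\mathbb C^n\oplus\ell^2$,
$$\Delta_d\le2\max_{|u|\le d}\|(u(Y)-J\iota_u)\Gamma\|+O_2(\varepsilon).\tag{7}$$
We choose $J$ separately at each sample point. All resulting bounds are by measurable quantities that do not involve $J$.

**Step 3: the general setting.** Consider the block rows $F=[u(Y)\Gamma]_{|u|\le d}$ and $F_0=[\iota_u\Gamma]_{|u|\le d}$. The blocks of $F^*F-F_0^*F_0$ are of the form (6). Operator monotonicity of the square root gives
$$\big\||F|-|F_0|\big\|\le\|F^*F-F_0^*F_0\|^{1/2}.$$
By polar decomposition there is a unitary $J$ with $\|F-JF_0\|=\||F|-|F_0|\|$. Now (7) gives $\mathbb E\Delta_d^2\le C\varepsilon$.

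**Step 4: the invariant case.** We avoid the square root by orthogonalizing one dyadic block at a time.

Diagonalize the Gram matrix of the matrices $u(B)$, $|u|\le d$, by a unitary change of coordinates. This gives a bounded number of matrices $M_s$ with $\|M_s\|\le C$ and $\operatorname{tr}M_s^*M_{s'}=\delta_{ss'}\sigma_s^2$, where $\sigma_s\ge0$. Put $F_s=UM_sU^*$ and $\iota_sv=v\otimes M_s$. By linearity, (5) and (7), it suffices to find one $J$ such that
$$(F_s-J\iota_s)Q_l=O_2(\theta_l)\qquad\text{for all }s,l.\tag{8}$$

Let $R_l$ project onto the sum over $s$ of the ranges of $F_sQ_{<l}$. Its rank is at most $C2^l$. We claim that
$$R_lF_sQ_l=O_4(\theta_l).\tag{9}$$
This is trivial if $2^l>n/2$. Otherwise, condition on $U^*Q_{<l}$. This determines $R'_l=U^*R_lU$, and $\|R_lF_sQ_l\|=\|R'_lM_sU^*Q_l\|$. Conditionally, $U^*$ is a Haar distributed unitary map from $\operatorname{ran}(1-Q_{<l})$ onto $(\operatorname{ran}U^*Q_{<l})^\perp$, a space of dimension greater than $n/2$. The restriction of $R'_lM_s$ to that space has norm at most $C$ and rank at most $C2^l$. Lemma 2(2), applied to the absolute value of this restriction, proves (9).

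Fix $l$ and put $\tilde F_s=(1-R_l)F_sQ_l$. Its range lies in $\mathcal R_l=\operatorname{ran}(R_{l+1}-R_l)$. We have $\|M_s^*M_{s'}\|_2\le C\sigma_s$, so Lemma 2(1) and (9) give
$$\begin{aligned}\tilde F_s^*\tilde F_{s'}-\delta_{ss'}\sigma_s^2Q_l&=Q_l(F_s^*F_{s'})^\circ Q_l-(R_lF_sQ_l)^*(R_lF_{s'}Q_l)\\&=O_2(\theta_l\sigma_s+\theta_l^2).\end{aligned}\tag{10}$$

Call $s$ *large* if $\sigma_s>\theta_l$. Let $\mathcal K_l=\operatorname{ran}Q_l\otimes\operatorname{span}\{M_s:s\text{ large}\}$, and define $W_l:\mathcal K_l\to\mathcal R_l$ by $W_l(v\otimes M_s)=\tilde F_sv$. For large $s$, the maps $\sigma_s^{-1}\iota_sQ_l$ are partial isometries whose ranges are orthogonal and span $\mathcal K_l$. Dividing (10) by $\sigma_s$ and summing over large $s$, we obtain
$$(W_l^*W_l-1)\iota_{s'}Q_l=O_2(\theta_l)\qquad(s'\text{ large}).\tag{11}$$

Choose mutually orthogonal subspaces $\mathcal N_l\subset\ell^2$ with $\dim\mathcal N_l=\dim\mathcal K_l$. Write $W_l=J_l|W_l|$ with an isometry $J_l:\mathcal K_l\to\mathcal R_l\oplus\mathcal N_l$. Then
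$$W_l-J_l=J_l(1+|W_l|)^{-1}(W_l^*W_l-1).\tag{12}$$
The $J_l$ have orthogonal finite-dimensional domains and orthogonal ranges, so they extend to a single unitary $J$.

For large $s$, (8) follows from (9), (11) and (12). For the other $s$, we have $\|J\iota_s\|=\sigma_s\le\theta_l$, and $F_sQ_l=O_2(\theta_l)$ by Lemma 2(2). This proves (8). ∎

*Proof of Theorem A.* The function $\Delta_d$ is bounded by $2$ and is $C$-Lipschitz on $\mathbb G$. Proposition 3 and Lemma 1(1) give the upper bounds.

For the lower bound, note that $\hat A_i\hat B_j\hat A_{i'}=\operatorname{tr}(B_j)\hat A_i\hat A_{i'}$. Let $v$ be a unit eigenvector of $A_{i'}$ for an eigenvalue of maximal modulus. Then
$$2\Delta_d\ge\|A_iY_j^\circ A_{i'}\|\ge\|A_{i'}\|\,\|A_iY_j^\circ v\|.$$
By (4) and $\|A_iv\|^2\le n\|A_i\|_2^2$,
$$\mathbb E\|A_iY_j^\circ v\|^2\ge\tfrac n{n+1}\|A_i\|_2^2\,\|B_j-\operatorname{tr}B_j\|_2^2 .$$
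Choose $i$ with $\|A_i\|_2^2\ge\varepsilon^2/k$, and maximize over $i'$ and $j$. ∎

The same computation shows that the rate is optimal for eigenvalues alone. For $P=xyx$ and $\operatorname{tr}B=0$ we have $T=0$, while $\mathbb E\|X\|^2\ge\frac23\|A\|^2\|B\|_2^2\,\varepsilon^2$.

## 4. Proofs of Theorems B and C

**Lemma 4.** *Under (H), $\mathsf d(A_n,a)\to0$ and $\varepsilon_n\to0$. If $P(0,y)=0$, then also $\mathsf d(T_n,T_\infty)\to0$. Convergence of the $\operatorname{Tr}$-moments of $A_n$ to those of a trace class tuple implies the first half of (H).*

*Proof.* Apply (H) to nonnegative cutoff functions. This shows that the norms $\|A_{n,i}\|$ are bounded, and that for each $\eta>0$ the number of eigenvalues of modulus at least $\eta$ is bounded. In particular $\varepsilon_n\to0$.

Choose $f$ as in (H) with $|f(t)-t|\le\eta$ on all the spectra. Up to unitary equivalence and zero summands, $f(A_n)$ and $f(a)$ are bounded tuples $Z_n$ and $Z$ of Hermitian matrices of one fixed size. Each limit point of $Z_n$ has the same traces of words as $Z$. It is therefore unitarily equivalent to $Z$, since a finite-dimensional $*$-representation is determined by its character. Thus $\limsup\mathsf d(A_n,a)\le2\eta$, and $\eta$ is arbitrary.

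After adding a zero summand to $a$, we may consequently embed each $\mathbb C^n$ in $H$ so that
$$\|A_{n,i}-a_i\|\to0.\tag{13}$$

Let $P(0,y)=0$. Let $F$ send the basis vector indexed by a word $u$, $|u|\le\deg P$, to $u(b)\in L^2(\mathcal B,\tau)$. By (1),
$$T_\infty=(1\otimes F)M(a)(1\otimes F)^*,$$
where $M$ is a fixed matrix of polynomials without constant terms, with coefficients that are polynomials in the moments of $b$. By polar decomposition, $T_\infty$ is at $\mathsf d$-distance zero from $(1\otimes|F|)M(a)(1\otimes|F|)$. The same description holds for $T_n$. The coefficients and the Gram matrices $F_n^*F_n$ converge, so (13) gives $\mathsf d(T_n,T_\infty)\to0$.

For the last assertion, note that $\operatorname{Tr}A_{n,i}^2$ is bounded. Write $f_i(t)=t^2h_i(t)$ and approximate $h_i$ uniformly, on an interval containing the spectra, by a polynomial $g$. Replacing $f_i(A_{n,i})$ by $A_{n,i}^2g(A_{n,i})$ costs at most $\|h_i-g\|_\infty\operatorname{Tr}A_{n,i}^2$ in trace norm, and likewise for $a_i$. Hence the traces in (H) converge. ∎

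*Proof of Theorem B.* (1)⇒(2). Since $\|B_{n,j}\|^{2q}\le n\operatorname{tr}B_{n,j}^{2q}$ for every $q$, we have $\beta_n=n^{o(1)}$. Apply Theorem A to $A_n/C$ and $B_n/\beta_n$, with $d=\deg P$ and $t=n^{-1/4}$. By Borel–Cantelli, almost surely for large $n$,
$$\mathsf d(X_n,T_n)\le C\beta_n^d(\varepsilon_n+n^{-1/4})\longrightarrow0 .$$
Now use Lemma 4.

(2)⇒(3) is Weyl's inequality. (3)⇒(4) holds because $\|X_n\|=\max_\pm|\lambda_1^\pm(X_n)|$.

(4)⇒(1). Take $P=x_iy_j^{2q}x_i$. Then
$$\|X_n\|=\|A_{n,i}UB_{n,j}^q\|^2\ge\|B_{n,j}\|^{2q}\|A_{n,i}v\|^2,$$
where $v$ is uniform on the unit sphere. The variable $\|A_{n,i}v\|^2$ has mean $\operatorname{tr}A_{n,i}^2$ and second moment
$$\frac{(\operatorname{Tr}A_{n,i}^2)^2+\operatorname{Tr}A_{n,i}^4}{n(n+1)}\le2(\operatorname{tr}A_{n,i}^2)^2 .$$
By the Paley–Zygmund inequality it is at least half its mean with probability at least $1/8$. Condition (4) therefore forces $\|B_{n,j}\|^{2q}\operatorname{tr}A_{n,i}^2$ to be bounded, for all $i,j,q$. So $\varepsilon_n\beta_n^q$ is bounded for every $q$. Finally $(\varepsilon_n\beta_n^q)^2=\varepsilon_n\cdot\varepsilon_n\beta_n^{2q}\to0$. ∎

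*Proof of Theorem C.* The spectra of $X,X_0,T,T_0$ lie in an interval $\mathcal I\ni0$ depending only on $P$. In part 1 we may assume $f(0)=0$. There is a real polynomial $g$, for instance a Bernstein polynomial, with $|f-g|\le\delta/16$ on $\mathcal I$ and with degree and coefficients bounded independently of $f$.

The polynomial $g(P(x,y))-g(P(0,y))$ is a linear combination of mixed words. The distance in part 1 is thus at most $\delta/4+C\Delta_d$, with $C$ and $d$ independent of $f$. Proposition 3 and Lemma 1(1) prove part 1.

For part 2, take $f=\operatorname{dist}(\cdot,\mathcal S\cup\sigma(T))$. Then $f(X_0)$, $f(T)$ and $f(T_0)$ vanish, so $\|f(X)\|\le\delta/2$.

For part 3, take $f=\min\{\delta,(2\delta-\operatorname{dist}(\cdot,\Sigma))_+\}$. Then $f(X_0)$ and $f(T_0)$ vanish. By part 2, $f(X)/\delta$ and $f(T)/\delta$ are the spectral projections in question. Their $\mathsf d$-distance is at most $1/2$, so their ranks agree. ∎

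## 5. Proof of Theorem D

An eigenvector of $T$ is a random vector, and we use it as an approximate eigenvector of $X$. Its residual has size $\varepsilon$. As in the Kato–Temple inequality, the correction to the Rayleigh quotient is quadratic in the residual. This correction may be much larger than $n^{-1/2}$, but its gradient has size $\varepsilon$. It is therefore deterministic up to $O(\varepsilon/\sqrt n)$.

First note that $3\delta\le\|T-T_0\|\le C\max_i\|A_i\|$. Hence
$$\varepsilon^2\ge c/n.\tag{14}$$

**Step 1: the eigenvectors are regular.** Split each mixed word of $P$ at its first $x$-letter. This gives
$$(\lambda_p-T_0)\psi_p=(T-T_0)\psi_p=\sum_{|u|<\deg P}u(Y)v_{pu},$$
where each $v_{pu}$ is deterministic and of the form $\sum_iA_iv_i$ with $\|v_i\|\le C$. Fix $h\in C_c^\infty(\mathbb R)$ with $h(t)=1/t$ for $3\delta\le|t|\le|\mathcal I|$. Then, almost surely on $\Omega$,
$$\psi_p=h(\lambda_p-X_0)\sum_uu(Y)v_{pu}.\tag{15}$$
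We use (15) to define $\psi_p$ on all of $\mathbb G$, where it is regular. The operations $\hat A_i$ and $\hat Y_j$ preserve regularity. So $\xi_{\nu p}$, $\zeta_{\nu q}$ and $L$ are regular. Clearly $\mathbb EL=0$, and the assertions about $\sqrt nL$ follow from Lemma 1.

**Step 2: small vectors.** Call a regular vector $E$ *small* if $\mathbb E\|E\|^2\le C\varepsilon^2$. Call a scalar $F$ *negligible* if
$$|\mathbb EF|\le C\varepsilon^2\qquad\text{and}\qquad\operatorname{Var}F\le C\varepsilon^2/n .$$

A regular matrix times a small vector is small. If $E$ and $E'$ are small, then $|\nabla\langle E,E'\rangle|\le C(\|E\|+\|E'\|)$. By Lemma 1(2) and (14), *the inner product of two small vectors is negligible.*

If $\xi$ is regular, then $A_i\xi^\circ$ is small. Indeed, by Lemma 1(2),
$$\mathbb E\|A_i\xi^\circ\|^2=\sum_j\operatorname{Var}\langle A_ie_j,\xi\rangle\le\frac Cn\sum_j\|A_ie_j\|^2\le C\varepsilon^2 .$$
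Since $A_i\xi-\hat A_i\xi=A_i\xi^\circ$, telescoping shows that $Q(A,Y)\xi-Q(\hat A,\hat Y)\xi$ is small for every fixed polynomial $Q$. For $Q=P$ and $\xi=\psi_q$, the telescoping identity reads, $\mathbb P$-almost surely,
$$(X-\lambda_q)\psi_q=E_q:=\sum_\nu P'_\nu(A,Y)A_{i_\nu}\zeta_{\nu q}^\circ.\tag{16}$$

**Step 3: the Rayleigh quotient.** By Step 2, $P'_\nu(A,Y)^*\psi_p$ is the sum of $\mathbb E\xi_{\nu p}$, $\xi_{\nu p}^\circ$ and a small vector. Therefore
$$\langle\psi_p,E_q\rangle=\sum_\nu\langle A_{i_\nu}\mathbb E\xi_{\nu p},\zeta_{\nu q}^\circ\rangle+\sum_\nu\langle\xi_{\nu p}^\circ,A_{i_\nu}\zeta_{\nu q}^\circ\rangle+\text{negligible}.$$
A term $\langle\xi^\circ,A_i\zeta^\circ\rangle$ of the second sum has mean $O(\varepsilon)$, so $\|N\|\le C\varepsilon$. Its gradient is at most $C(\|A_i\xi^\circ\|+\|A_i\zeta^\circ\|)$, so its variance is at most $C\varepsilon^2/n$.

Let $V$ and $E$ be the $n\times m$ matrices with columns $\psi_p$ and $E_p$. We have shown that, entry by entry,
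$$\operatorname{Re}(V^*E)=L+N+\text{negligible}.\tag{17}$$
In the invariant case, $\xi_{\nu p}^\circ$ and $\zeta_{\nu q}^\circ$ are sums of boundedly many vectors $UMU^*v$ with $\operatorname{tr}M=0$ and $\|M\|,\|v\|\le C$. Thus (4) gives (3).

**Step 4: projecting onto the true eigenspace.** Choose $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ within distance $\delta$ of $\Sigma$, and equal to $0$ at distance $2\delta$ or more. Its derivatives can be bounded in terms of $\delta$. Put
$$S=V^*\chi(X)V,\qquad Z=V^*\chi(X)E .$$
Both matrices are regular. On $\mathcal I$ write
$$1-\chi(t)=(t-\lambda_p)g_p(t)=(t-\lambda_p)(t-\lambda_q)g_{pq}(t),$$
with $g_p,g_{pq}\in C_c^\infty(\mathbb R)$ having uniformly bounded supports and derivatives. By (16),
$$Z_{pq}=\langle\psi_p,E_q\rangle-\langle E_p,g_p(X)E_q\rangle,\qquad S_{pq}=\langle\psi_p,\psi_q\rangle-\langle E_p,g_{pq}(X)E_q\rangle .$$
The last term in each formula is negligible, and $\mathbb E\langle\psi_p,\psi_q\rangle=\delta_{pq}$. With (17), this gives
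$$\operatorname{Re}Z=L+N+\text{negligible},\qquad\mathbb ES=I+O(\varepsilon^2).\tag{18}$$

Take $c$ small enough that $\|\mathbb ES-I\|\le1/4$. Let $\mathcal E$ be the event that the conclusions of Theorem C hold and $\|S-I\|\le1/2$. By Lemma 1(1), $\mathbb P(\mathcal E^c)\le Ce^{-cn}$.

On $\mathcal E$, $\chi(X)$ is the rank $m$ spectral projection for the eigenvalues near $\Sigma$, and $\chi(X)VS^{-1/2}$ is an isometry onto its range. Since $XV=V\Lambda+E$, these eigenvalues are those of the Hermitian matrix
$$H_{\rm eff}=S^{-1/2}(S\Lambda+Z)S^{-1/2}.$$

**Step 5: linearization.** Put $\omega=(S-I,\operatorname{Re}Z)$. Taking Hermitian parts,
$$H_{\rm eff}=\operatorname{Re}(S^{1/2}\Lambda S^{-1/2})+S^{-1/2}(\operatorname{Re}Z)S^{-1/2}=\Lambda+\operatorname{Re}Z+\Psi(\omega).$$
The function $\Psi$ defined by this equation has bounded second derivatives on the convex set $\{\|S-I\|\le1/2,\ \|\operatorname{Re}Z\|\le C\}$. Moreover $\Psi(0)=0$ and $d\Psi(0)=0$. The latter holds because the linear term $\frac12[S-I,\Lambda]$ of $S^{1/2}\Lambda S^{-1/2}$ is anti-Hermitian.

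By (18), $\|\mathbb E\omega\|\le C\varepsilon$. By Lemma 1(2), $\mathbb E\|\omega^\circ\|^2\le C/n$. Define
$$D=\Lambda+\mathbb E\operatorname{Re}Z+\Psi(\mathbb E\omega),\qquad R=\mathbf 1_{\mathcal E}\,(H_{\rm eff}-D-L).$$
Then $D=\Lambda+N+O(\varepsilon^2)$. On $\mathcal E$, the mean value theorem gives
$$\|R\|\le\|(\operatorname{Re}Z)^\circ-L\|+C(\|\mathbb E\omega\|+\|\omega^\circ\|)\|\omega^\circ\| .$$
By (18) and (14), $\mathbb E\|R\|\le C(\varepsilon/\sqrt n+1/n)\le C\varepsilon/\sqrt n$. ∎

**Remark (the centring for slowly decaying $A$).** Let $x^{\rm free}$ be obtained from $X$ by replacing the $U_s$ by free Haar unitaries, free from $M_n(\mathbb C)$, and let $\tau_n$ be the free product trace. The leading order of Parraud's expansion [Pa, Theorem 1.1] is
$$|\mathbb E_\mu\operatorname{tr}f(X)-\tau_n(f(x^{\rm free}))|\le C\|f\|_{C^7}\,n^{-2}.$$
Take $f(t)=t\chi(t)$. On $\mathcal E$ we have $\operatorname{Tr}f(X)=\operatorname{Tr}(D+L+R)$, and always $|\operatorname{Tr}f(X)|\le Cn$. Hence
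$$\operatorname{Tr}D=n\,\tau_n(f(x^{\rm free}))+O(\varepsilon/\sqrt n).$$
For a simple eigenvalue this identifies the centring up to $o(n^{-1/2})$, however slowly $\varepsilon$ tends to $0$.

## 6. The corollaries and the Hilbert–Schmidt threshold

**Lemma 5.** *Let $S_n,S$ be bounded self-adjoint operators, and suppose the spectrum of $S$ in an open set $O$ is discrete. Suppose $\mathsf d(f(S_n),f(S))\to0$ for every Lipschitz $f$ with compact support in $O$. Then each compact subset of $O\setminus\sigma(S)$ eventually misses $\sigma(S_n)$, and each eigenvalue of $S$ in $O$ attracts exactly as many eigenvalues of $S_n$ as its multiplicity.*

*Proof.* For the first claim, take $f=1$ on the compact set and $f=0$ on $\sigma(S)$. Then $\|f(S_n)\|\to0$. For the second, take $f=1$ near the eigenvalue, with small support. By the first claim, $f(S_n)$ is eventually a projection. Its distance from the projection $f(S)$ is eventually less than $1$, so the ranks agree. ∎

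*Proof of Corollary E.* Rescale so that all matrices are contractions. Then the $\hat b_j$ are contractions too.

Let $f$ be continuous with compact support in $O$. Eventually $f(P(0,B_n))=0$. Polynomial approximation and convergence of moments give $f(P(0,b))u(b)=0$ in $L^2$ for every word $u$. Thus $P(0,\hat b)$ has no spectrum in $O$. By (1), $T_\infty$ is a compact perturbation of it, so the spectrum of $T_\infty$ in $O$ is discrete.

Apply Theorem B and Lemma 4 to $g(P(x,y))-g(P(0,y))$, for rational polynomials $g$ approximating $f$. We get $\mathsf d(f(X_n),f(T_\infty))\to0$ almost surely, simultaneously for all such $f$, and also $\mathsf d(f(T_n),f(T_\infty))\to0$. Lemma 5 proves part 1. It also shows that the eigenvalues of $T_n$ converging to $\Sigma$ form a $\delta$-isolated set of the right multiplicity, for a fixed $\delta$ and large $n$.

Theorem D now applies. It gives part 3, and $\sqrt nR_n\to0$ in probability. It remains to find the limiting covariance of $\sqrt nL_n$.

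Use the embeddings (13). The vectors $v_{pu}^{(n)}$ in (15) have the form $\sum_iA_{n,i}v_i$ with bounded $v_i$. Since the $a_i$ are compact, these vectors form a precompact set in $H$. Given any subsequence, pass to a further one along which they and the $\lambda_p^{(n)}$ converge.

Traces of products of the $B_{n,j}$ and the $h(\lambda_p^{(n)}-P(0,B_n))$ converge, by polynomial approximation. Hence all inner products between vectors $Q(\hat A_n,\hat B_n)\psi_p^{(n)}$, for polynomials $Q$, converge to those between the vectors $Q(\hat a,\hat b)\psi_p$, where
$$\psi_p=\sum_uv_{pu}\otimes h(\lambda_p-P(0,b))u(b).$$
In particular, the $\psi_p$ form an orthonormal eigenbasis of $T_\infty$ for $\Sigma$.

Each entry of $L_n$ is a finite sum of terms $\langle z,UMU^*v\rangle$, with $z,v$ convergent and $M$ a traceless linear combination of such products. By (4),
$$n\,\mathbb E\big[\langle z,UMU^*v\rangle\langle z',UM'U^*v'\rangle\big]=\operatorname{tr}(MM')\langle z,v'\rangle\langle z',v\rangle+O(1/n).$$
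In the limit this is the covariance of $\gamma$. So $\sqrt nL_n\Rightarrow G$ along the subsequence, with $G$ formed from this eigenbasis.

A change of eigenbasis conjugates the pair $(\Lambda,G)$ by a fixed unitary. The pair consisting of $\Lambda_n$ and the covariance of $\sqrt nL_n$ therefore converges modulo $U(m)$. Conjugating $D_n+L_n+R_n$ by suitable deterministic unitaries proves part 2. ∎

*Proof of Corollary F.* Choose $\eta>0$ so that the given neighbourhood contains $[\lambda-2\eta,\lambda+2\eta]$. The function $\operatorname{dist}(\lambda,\sigma(X_0))$ is bounded and Lipschitz on $\mathbb G$, and is at least $2\eta$ with probability tending to one. By concentration, it is at least $\eta$ outside an event of measure at most $Ce^{-cn}$. So for large $n$ we may take $\mathcal S=\mathbb R\setminus O$, where $O=(\lambda-\eta,\lambda+\eta)$.

Let $f$ be Lipschitz with compact support in $O$. Theorem C(1) gives $\mathsf d(f(X),f(T))\to0$ in probability. By assumption, $\mathsf d(f(X),f(\lambda I_m))\to0$ in probability. Hence the deterministic quantity $\mathsf d(f(T),f(\lambda I_m))$ tends to $0$. Lemma 5 supplies the required $\delta$-isolated set. ∎

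**The threshold.** Let $A_n$ be compressions of a fixed compact tuple $a$, and let $s_j(a_i)$ be the singular values. Then
$$|\operatorname{Tr}A_{n,i}|\le\sum_{j\le n}s_j(a_i),\qquad\operatorname{Tr}A_{n,i}^2\le\sum_{j\le n}s_j(a_i)^2 .$$
The partial sums of a square-summable sequence are $o(\sqrt n)$. In the invariant case, Theorem D therefore gives:

- $D_n=\Lambda_n+o(n^{-1/2})$ if $a$ is Hilbert–Schmidt;
- $D_n=\Lambda_n+N_n+o(n^{-1/2})$ if $a$ is in the Schatten class $\mathcal S^4$.

The first statement fails in every larger Schatten class. To see this, let $n$ be even, $B^2=I$, $\operatorname{tr}B=0$, and
$$P=xy+yx,\qquad A=\operatorname{diag}(\underbrace{1,\dots,1}_m,(m+1)^{-\kappa},\dots,n^{-\kappa}),\qquad\kappa>0 .$$
Then $T=A\otimes(|I\rangle\langle B|+|B\rangle\langle I|)$. Its top eigenvalue is $1$, with eigenvectors $\psi_p=(e_p+Ye_p)/\sqrt2$ for $p\le m$.

Since $Y\psi_p=\psi_p$, we find $L=(Y_{pq})_{p,q\le m}$ and $N=\operatorname{tr}(A)I_m+O(n^{-2})$. Thus $G$ is an $m\times m$ GUE matrix for every $\kappa>0$. For $\kappa<1$ we have $\operatorname{tr}A\sim n^{-\kappa}/(1-\kappa)$. The top $m$ eigenvalues of $X$ behave as follows.

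- If $\kappa>1/2$, then $\big(\sqrt n(\lambda_p^+(X)-1)\big)_{p\le m}$ converges in law to the ordered spectrum of $G$.
- If $\kappa=1/2$, it converges in law to the ordered spectrum of $G+2I_m$. Here $a\in\mathcal S^p$ for every $p>2$.
- If $\kappa<1/2$, then $n^\kappa(\lambda_p^+(X)-1)\to1/(1-\kappa)$ in probability.
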